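\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\xs}{\mathbf{X}}
\newcommand{\zs}{\mathbf{Z}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\kl}[2]{D_{\mathrm{KL}}\left(#1\,\middle\|\,#2\right)}

\begin{document}
\title{A Short Proof of the Loss Formula for\\ Compression-Based Denoisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stationary source that is observed through a discrete memoryless channel and denoised by a lossy compressor matched to that channel.
Song, \"Ozg\"ur and Weissman showed that, under a mixing condition, the asymptotic loss of such a denoiser is the expected loss between two independent samples from the posterior.
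We give a short, self-contained proof.
The chain rule for entropy shows that the neighbors of a noisy symbol are of almost no use in predicting it from its reconstruction, and inverting one use of the channel then identifies the loss.
No result on the empirical distribution of good codes or on the minimizers of the rate-distortion problem is used.
The proof needs neither mixing nor ergodicity, and it gives an explicit error bound at finite blocklength.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{figure}[h]
\[
X^n\ \longrightarrow\ \boxed{\text{memoryless channel }W}\ \longrightarrow\ Z^n\
\longrightarrow\ \boxed{\text{good code for }\rho=-\log W}\ \longrightarrow\ Y^n
\]
\caption{A compression-based denoiser. The code operates at distortion level $H(Z|X)$.}
\label{fig:setup}
\end{figure}

In Fig.~\ref{fig:setup}, a stationary source $X^n$ is corrupted by a memoryless channel $W$. The noisy sequence $Z^n$ is compressed under the distortion $\rho(z,y)=-\log W(z|y)$, and the reconstruction $Y^n$ is used as an estimate of $X^n$. This paper concerns the loss of that estimate when the compressor is asymptotically optimal at distortion level $H(Z|X)$.

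Compression was proposed as a noise filter by Natarajan \cite{natarajan}. In \cite{donoho}, Donoho observes in binary and Gaussian models that a compressor tuned to the noise level behaves like a sample from the posterior. In \cite{wo}, Weissman and Ordentlich prove a general theorem on the empirical distribution of good codes, and deduce this behavior for additive noise, along with an upper bound on the loss. A later treatment by Isik and Weissman \cite{isik} also rests on the results of \cite{wo}.

The work closest to ours is that of Song, \"Ozg\"ur and Weissman \cite{sow}. They treat all channels of full row rank and find the limiting loss exactly: it is the loss between two conditionally independent posterior samples. Their proof solves the rate-distortion problem of every order, shows that its minimizer is unique, and invokes the general theorem of \cite{wo}. It then establishes an approximate Markov property for the empirical distribution of source, observation and reconstruction, for which it assumes a uniform mixing condition. We know of no other proof.

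Our proof starts from a different observation. Given $Y^n$, one can describe $Z^n$ by spending $\rho(Z_i,Y_i)$ nats on each symbol. For a good code this description, together with that of $Y^n$, is already as short as the entropy of $Z^n$ permits. Hence nothing can be saved by sending every $(k+1)$st symbol last and predicting it from its $2k$ neighbors. So, on average over $i$ and even given those neighbors, $Z_i$ looks like the output of $W$ with input $Y_i$. It is also the output of $W$ with input $X_i$. Since $W$ is injective on distributions, $Y_i$ and $X_i$ have nearly the same joint law with the surrounding observations. The loss formula then follows by replacing $Y_i$ with $X_i$ in one expectation.

The individual devices have precedents. Writing distortion minus conditional entropy as a relative entropy is standard, and is done in \cite[Theorem~4]{sow}. For memoryless sources, Schieler and Cuff \cite{sc} show that a good code is close to a memoryless backward channel in normalized relative entropy, and our \eqref{eq:vanish} is a statement of that kind. From the analysis of the DUDE \cite{dude} we borrow channel inversion within a two-sided context, the splitting of indices into $k+1$ residue classes, and the use of martingale convergence. Entropies conditioned on two-sided contexts are studied in \cite{erasure}. Averaging the loss over the posterior is the classical reduction of indirect rate-distortion theory \cite{wits}, and the posterior is also truncated to a window in \cite{sow}. Our contribution is the way these are combined, which reduces the theorem to an inequality about one channel use.

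\subsection{Organization}
Section~\ref{sec:prelim} fixes the setting and states the theorem of \cite{sow}. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:cases} evaluates the error bound in three examples, and Section~\ref{sec:compare} compares the two proofs. The appendix proves a corollary on blocks of symbols, which the main theorem does not use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}
Let $[n]=\{1,\dots,n\}$, $Z_a^b=(Z_a,\dots,Z_b)$ and $Z^n=Z_1^n$. Bold letters denote two-sided processes, and $\mathbb{H}(\zs)=\lim_n H(Z^n)/n$ is the entropy rate. Logarithms are natural. The law of $V$ is $P_V$. We normalize total variation as $\tv{P-Q}=\frac12\|P-Q\|_1$, so that $|\E_Pf-\E_Qf|\le\tv{P-Q}$ whenever $0\le f\le1$.

\subsection{Problem Setting}
The alphabets $\xc$ and $\zc$ are finite, and $\xs$ is a stationary process on $\xc$. Given $\xs$, the observations $Z_i$ are independent with laws $W(\cdot|X_i)$. We view $W$ as a matrix with rows indexed by $\xc$.

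As in \cite[Section~III]{sow}, the reconstruction $Y^n$ takes values in $\xc^n$. It is computed from $Z^n$, possibly with independent randomness. All we use about this is the Markov chain
\begin{equation}\label{eq:markov}
\xs-\zs-Y^n .
\end{equation}
The distortion measure and level are
\begin{equation}
\rho(z,y)=-\log W(z|y)\in[0,\infty],\qquad D=H(Z_0|X_0)=\E\rho(Z_0,X_0),
\end{equation}
and the loss is any function $\Lambda:\xc\times\xc\to[0,\Lambda_{\max}]$. Their per-symbol averages over a block are written $\rho_n$ and $\Lambda_n$.

\begin{definition}\label{def:good}
Let $R(Z^m,D)$ be the infimum of $\frac1m I(Z^m;V^m)$ over all $P_{V^m|Z^m}$ with $\E\rho_m(Z^m,V^m)\le D$, and let $R(\zs,D)=\lim_m R(Z^m,D)$. The sequence $\{Y^n\}_n$ is \emph{good} if
\begin{equation}\label{eq:good}
\limsup_{n\to\infty}\tfrac1n I(Z^n;Y^n)\le R(\zs,D)
\quad\text{and}\quad
\limsup_{n\to\infty}\E\rho_n(Z^n,Y^n)\le D .
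\end{equation}
\end{definition}
In \cite{sow} the rate is measured by the logarithm of the codebook size or by $H(Y^n)$. Both are at least $I(Z^n;Y^n)$, so codes that are good in either sense satisfy Definition~\ref{def:good}.

The loss between two independent posterior samples is
\begin{equation}\label{eq:L}
L=\E\Big[\sum_{x,y}P_{X_0|\zs}(x|\zs)\,P_{X_0|\zs}(y|\zs)\,\Lambda(x,y)\Big].
\end{equation}

\subsection{Prior Results}
Let $\delta_k$ be the essential supremum of $\max_x|P_{X_0|Z_{-k}^k}(x|Z_{-k}^k)-P_{X_0|\zs}(x|\zs)|$. The pair $(\xs,\zs)$ is called \emph{double-sided mixing} in \cite{sow} if $\delta_k\to0$. The result to be reproved is the following.

\begin{theorem}[Theorem 5 of \cite{sow}]\label{thm:old}
Let $\xs$ be stationary and ergodic, let $(\xs,\zs)$ be double-sided mixing, and let $W$ have full row rank. Then every sequence of good codes satisfies $\E\Lambda_n(X^n,Y^n)\to L$.
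\end{theorem}

Beyond the basic properties of entropy, we use two textbook facts. The first is Pinsker's inequality \cite{ct},
\[
\tv{P-Q}\le\sqrt{\tfrac12\kl{P}{Q}} .
\]
The second is L\'evy's martingale convergence theorem \cite{williams}: for bounded $V$, we have $\E[V|Z_{-k}^k]\to\E[V|\zs]$ in $L^1$. Applied to the indicators of the events $\{X_0=x\}$, it shows that for every source and channel
\begin{equation}\label{eq:eta}
\eta_k:=\E\tv{P_{X_0|Z_{-k}^k}-P_{X_0|\zs}}\to0\quad\text{as }k\to\infty .
\end{equation}

\section{Main Results}\label{sec:main}
We first show that $Y_i$ and $X_i$ have nearly the same joint law with the observations near time $i$. We then read off the loss.

\subsection{Sampling from the Posterior}
Suppose $W$ has full row rank. Fix a matrix $M$ with $WM=I$ and put $\kappa=\max_z\sum_x|M(z,x)|$. Every row vector $v\in\mathbb{R}^{\xc}$ equals $(vW)M$, so
\begin{equation}\label{eq:kappa}
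\|v\|_1\le\kappa\|vW\|_1 .
\end{equation}
The first lemma concerns one use of the channel in the presence of a context $C$.

\begin{lemma}\label{lem:one}
Let $X,Y\in\xc$, $Z\in\zc$ and a finite-valued $C$ be jointly distributed. Suppose that $Z$ has law $W(\cdot|X)$ given $(X,C)$, and that $\E\rho(Z,Y)<\infty$. Then $d:=\E\rho(Z,Y)-H(Z|Y,C)$ is nonnegative, and
\begin{equation}
\tv{P_{Y,C,Z}-P_{X,C,Z}}\le(1+\kappa)\sqrt{d/2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $Q(y,c,z)=P_{Y,C}(y,c)W(z|y)$. Then
\[
d=\E\log\frac{P_{Z|Y,C}(Z|Y,C)}{W(Z|Y)}=\kl{P_{Y,C,Z}}{Q}\ge0,
\]
and Pinsker's inequality gives $\tv{P_{Y,C,Z}-Q}\le\sqrt{d/2}$. The same bound then holds for the $(C,Z)$-marginals. Applying \eqref{eq:kappa} to $v_c=P_{Y,C}(\cdot,c)-P_{X,C}(\cdot,c)$, we get
\[
\tv{Q-P_{X,C,Z}}=\frac12\sum_c\|v_c\|_1
\le\frac\kappa2\sum_c\|v_cW\|_1
=\kappa\tv{Q_{C,Z}-P_{C,Z}}\le\kappa\sqrt{d/2}.
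\]
The triangle inequality finishes the proof.
\end{IEEEproof}

Next we show that $d$ is small for a good code when $C$ consists of neighboring observations. Define the \emph{excess} of $Y^n$ as
\begin{equation}\label{eq:excess}
\eps_n=\E\rho_n(Z^n,Y^n)-\tfrac1nH(Z^n|Y^n)
=\E\rho_n(Z^n,Y^n)+\tfrac1nI(Z^n;Y^n)-\tfrac1nH(Z^n).
\end{equation}
It is nonnegative, since $H(Z_j|Y_j)\le\E\rho(Z_j,Y_j)$ by Lemma~\ref{lem:one} with $C$ constant. The choice $V^m=X^m$ is feasible in Definition~\ref{def:good} and has $I(Z^m;X^m)=H(Z^m)-mD$. Hence $R(\zs,D)\le\mathbb{H}(\zs)-D$, and inserting \eqref{eq:good} in \eqref{eq:excess} gives
\begin{equation}\label{eq:vanish}
\eps_n\to0\quad\text{for every good sequence.}
\end{equation}

\begin{lemma}\label{lem:chain}
Let $n>2k\ge0$ and $\eps_n<\infty$. For $k<i\le n-k$ put
\[
C_i=(Z_{i-k}^{i-1},Z_{i+1}^{i+k}),\qquad d_i=\E\rho(Z_i,Y_i)-H(Z_i|Y_i,C_i).
\]
Then $\sum_i d_i\le(k+1)\,n\eps_n$.
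\end{lemma}
\begin{IEEEproof}
Let $A$ be the set of indices $k<i\le n-k$ in one residue class modulo $k+1$. For $i\in A$, the context $C_i$ involves only positions in $[n]\setminus A$. Apply the chain rule with those positions listed first. Since conditioning reduces entropy,
\[
H(Z^n|Y^n)\le\sum_{j\in[n]\setminus A}H(Z_j|Y_j)+\sum_{i\in A}H(Z_i|Y_i,C_i)
\le\sum_{j=1}^n\E\rho(Z_j,Y_j)-\sum_{i\in A}d_i .
\]
Thus $\sum_{i\in A}d_i\le n\eps_n$. Now sum over the $k+1$ classes.
\end{IEEEproof}

\subsection{Denoising Performance}
The following result contains Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
Let $\xs$ be stationary and let $W$ have full row rank. For every $Y^n$ satisfying \eqref{eq:markov} and every integer $k$ with $0\le 2k<n$,
\begin{equation}\label{eq:bound}
\big|\E\Lambda_n(X^n,Y^n)-L\big|
\le\Lambda_{\max}\left(2\eta_k+(1+\kappa)\sqrt{\frac{(k+1)\eps_n}{2}}+\frac{2k}{n}\right).
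\end{equation}
In particular, $\lim_{n\to\infty}\E\Lambda_n(X^n,Y^n)=L$ for every good sequence $\{Y^n\}_n$.
\end{theorem}
\begin{IEEEproof}
We may assume $\Lambda_{\max}=1$ and $\eps_n<\infty$. For $k<i\le n-k$, define random functions of $y\in\xc$ by
\[
f_i(y)=\E[\Lambda(X_i,y)\,|\,\zs],\qquad g_i(y)=\E[\Lambda(X_i,y)\,|\,Z_{i-k}^{i+k}].
\]
Conditioning on $\zs$ gives
\begin{equation}\label{eq:swap}
\E\Lambda(X_i,Y_i)=\E f_i(Y_i)\qquad\text{and}\qquad L=\E f_i(X_i),
\end{equation}
the first by \eqref{eq:markov} and the second by \eqref{eq:L} and stationarity. Stationarity also gives $\E\max_y|f_i(y)-g_i(y)|\le\eta_k$. Finally, $g_i(y)$ is a function of $(y,C_i,Z_i)$ with values in $[0,1]$. Therefore
\begin{align}
|\E\Lambda(X_i,Y_i)-L|
&\le2\eta_k+|\E g_i(Y_i)-\E g_i(X_i)|\notag\\
&\le2\eta_k+\tv{P_{Y_i,C_i,Z_i}-P_{X_i,C_i,Z_i}}\notag\\
&\le2\eta_k+(1+\kappa)\sqrt{d_i/2}.\label{eq:site}
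\end{align}
The last step is Lemma~\ref{lem:one}, which applies because the channel is memoryless.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:chain},
\[
\frac1n\sum_i\sqrt{d_i}\le\Big(\frac1n\sum_id_i\Big)^{1/2}\le\sqrt{(k+1)\eps_n}.
\]
At each of the other $2k$ indices in $[n]$ we have $|\E\Lambda(X_i,Y_i)-L|\le1$. Averaging over $i\in[n]$ proves \eqref{eq:bound}. For a good sequence, let $n\to\infty$ using \eqref{eq:vanish}, and then let $k\to\infty$ using \eqref{eq:eta}.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:old}. The convergence of block distributions \cite[Corollary~2]{sow} is an input to the earlier proof. Here it is a consequence, and it holds jointly with the source.

\begin{cor}\label{cor:block}
Let $\xs$ be stationary, let $W$ have full row rank, and let $\{Y^n\}_n$ be good. Let $\tilde{\xs}$ be drawn from $P_{\xs|\zs}$, conditionally independently of $\xs$ given $\zs$. Then for every $\ell\ge1$,
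\begin{equation}\label{eq:block}
\frac1{n-\ell+1}\sum_{i=0}^{n-\ell}P_{X_{i+1}^{i+\ell},\,Y_{i+1}^{i+\ell},\,Z_{i+1}^{i+\ell}}
\to P_{X^\ell,\tilde X^\ell,Z^\ell}\quad\text{as }n\to\infty .
\end{equation}
\end{cor}

\section{Special Cases}\label{sec:cases}
We first check that the square root in \eqref{eq:bound} is of the right order.

\begin{example}[Memoryless Source]
If $\xs$ is i.i.d., then $\eta_0=0$, and $k=0$ gives
\[
|\E\Lambda_n(X^n,Y^n)-L|\le\Lambda_{\max}(1+\kappa)\sqrt{\eps_n/2}.
\]
Take fair bits, Hamming loss, and $W=\mathrm{BSC}(p)$ with $0<p<\frac12$, so that $L=2p(1-p)$. Produce $Y^n$ by passing $Z^n$ through an independent $\mathrm{BSC}(q)$. The loss is $L+(1-2p)(q-p)$, while
\[
\eps_n=\kl{\mathrm{Ber}(q)}{\mathrm{Ber}(p)}\sim\frac{(q-p)^2}{2p(1-p)}\quad\text{as }q\to p .
\]
So the exponent $\frac12$ of $\eps_n$ in \eqref{eq:bound} cannot be increased.
\end{example}

The next example includes \cite[Example~3]{sow}.

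\begin{example}[Markov Source with Erasures]\label{ex:erasure}
Let $\xs$ be a stationary Markov chain, and let $W$ erase each symbol with probability $p_e\in(0,1)$. We can take $\kappa=1/(1-p_e)$. If both $Z_{-k}^0$ and $Z_0^k$ contain an unerased symbol, the two posteriors in \eqref{eq:eta} agree by the Markov property. Hence $\eta_k\le2p_e^{k+1}$, and $k=\lceil\log n/\log(1/p_e)\rceil$ gives
\[
|\E\Lambda_n(X^n,Y^n)-L|=O\Big(\sqrt{\eps_n\log n}+\frac{\log n}{n}\Big).
\]
\end{example}

Theorem~\ref{thm:main} is strictly more general than Theorem~\ref{thm:old}, even among ergodic sources.

\begin{example}[A Pair That Is Not Double-Sided Mixing]
In Example~\ref{ex:erasure}, let $\xs$ be the sequence $\dots0101\dots$ with a uniformly random phase, which is stationary and ergodic. Almost surely $\zs$ determines $X_0$. With probability $p_e^{2k+1}>0$, however, all of $Z_{-k}^k$ is erased, and the posterior given this window is uniform. Thus $\delta_k=\frac12$ for every $k$, whereas $\eta_k=\frac12p_e^{2k+1}$.
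\end{example}

\section{Comparison with the Earlier Proof}\label{sec:compare}
Both proofs use a relative entropy identity, the rank of $W$, and a finite window of observations. The window cannot simply be replaced by all of $Z^n$: for a deterministic code, $\tv{P_{Y_i,Z^n}-P_{X_i,Z^n}}$ equals $\Pr(X_i\ne Y_i)$, which need not be small. Three further components of the proof in \cite{sow} are absent here.
\begin{enumerate}
\item \emph{The rate-distortion problem of order $k$.} The earlier proof computes its value and proves that its minimizer is unique, citing the uniqueness of the optimal backward channel. We use only that $X^m$ is a feasible reconstruction of $Z^m$.
\item \emph{The theorem of \cite{wo} on the empirical distribution of good codes.} It is quoted without proof as \cite[Theorem~1]{sow}, and it identifies the limiting law of whole blocks of $(Z^n,Y^n)$. The loss involves one reconstruction symbol at a time, and for one symbol the chain rule inequality of Lemma~\ref{lem:chain} suffices. The theorem of \cite{wo} covers other distortion measures as well, and we do not reprove it in that generality.
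\item \emph{The approximate Markov property \cite[Lemma~1]{sow}.} By \eqref{eq:swap}, the loss and its claimed limit are expectations of the same function, evaluated at $Y_i$ and at $X_i$. So we need only the exact Markov chain \eqref{eq:markov}, and no empirical distribution is formed. The truncation error enters only through its mean, which is why mixing is not required.
\end{enumerate}

\section{Conclusion and Future Work}
The loss formula for compression-based denoisers follows from the chain rule, Pinsker's inequality for one channel use, and martingale convergence. It holds for every stationary source on a finite alphabet and every discrete memoryless channel of full row rank. The code enters the error bound only through its excess $\eps_n$.

Like Theorem~\ref{thm:old}, our result concerns expected loss and finite alphabets. We have not addressed the almost-sure and general-alphabet versions proposed in \cite{sow}. For continuous inputs, \eqref{eq:kappa} generally fails and would have to be replaced by a weaker stability estimate.

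\appendices
\section{Deferred Proofs}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:block}]
The proof of \eqref{eq:bound} is unchanged for a loss $\Lambda(X_i,Y_i,Z_i)$ that also depends on $Z_i$, because $Z_i$ is conditioned on in both $f_i$ and $g_i$. In that case $L=\E\Lambda(X_0,\tilde X_0,Z_0)$.

Fix an offset $s\in\{0,\dots,\ell-1\}$, and treat positions $s+(j-1)\ell+1,\dots,s+j\ell$ as the $j$th symbol of a new source. This source is stationary, which is all that Theorem~\ref{thm:main} requires of it. Its channel $W^{\otimes\ell}$ is memoryless and has the right inverse $M^{\otimes\ell}$.

Let $m=\lfloor(n-s)/\ell\rfloor$ and $B=\{s+1,\dots,s+m\ell\}$. The restriction $Y_B$ is a reconstruction of $m$ new symbols, and it satisfies \eqref{eq:markov}. Since
\[
H(Z^n|Y^n)\le H(Z_B|Y_B)+\sum_{j\in[n]\setminus B}\E\rho(Z_j,Y_j),
\]
its excess is at most $n\eps_n/m$, which tends to $0$.

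Apply \eqref{eq:bound} to the new source, with $\Lambda$ the indicator of a triple $(x^\ell,y^\ell,z^\ell)$, and let $n\to\infty$ and then $k\to\infty$. This shows that the average of the laws in \eqref{eq:block} over $i\equiv s\pmod\ell$ tends to $P_{X^\ell,\tilde X^\ell,Z^\ell}$. The limit does not depend on $s$, because $(\xs,\tilde{\xs},\zs)$ is stationary. The left side of \eqref{eq:block} is a convex combination of these $\ell$ averages, so it has the same limit.
\end{IEEEproof}
\end{document}
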